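\documentclass[11pt,leqno]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\normalfont(\roman{enumi})}}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0pt}{-3ex
plus -1ex minus -0.2ex}{-2mm}{\normalfont\bfseries}}
\makeatother

\newcommand{\wh}{\widehat}
\newcommand{\ratto}{\dashrightarrow}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\T}{{\mathcal T}}
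\newcommand{\V}{{\mathcal V}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}

\title{Crepant models of a symplectic resolution:\\
a short proof of deformation equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X \to Y$ be a projective symplectic resolution of a normal affine
variety, and let $X' \to Y$ be a projective crepant partial
resolution. D. Kaledin proved, under a finite generation hypothesis,
that the diagram $X \to Y \leftarrow X'$ has a flat deformation over
$\C[[t]]$ in which $X$ and $X'$ acquire isomorphic generic fibers. We
give a short proof which needs neither this hypothesis nor the Minimal
Model Program. It consists of making two twistor deformations in
succession: the first one kills the cohomology group that obstructs
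the extension of sections along the second.
\end{abstract}

\tableofcontents

\section*{Introduction}

By a theorem of D. Huybrechts \cite{H1}, \cite{H2}, birational compact
hyperk\"ahler manifolds are deformation equivalent. The main theorem
of D. Kaledin's paper \cite{K1} is the following local analogue.
\begin{itemize}
\item Let $X \to Y$ be a symplectic resolution of an affine variety,
and let $X' \to Y$ be a projective crepant map from a normal, possibly
singular variety. If a certain graded algebra is finitely generated,
then $X \to Y \leftarrow X'$ is the special fiber of a flat family
$\X \to \Y \leftarrow \X'$ over $\C[[t]]$ in which $\X$ and $\X'$ have
the same generic fiber.
\end{itemize}
Kaledin takes for $\X$ the twistor deformation of $X$ in the direction
of an ample line bundle $L$. An ample line bundle $L'$ on $X'$ gives a
line bundle $M$ on $X$, and $\X'$ is the $\Proj$ of the section
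algebra of the extension of $M$ to $\X$. This is the algebra assumed
to be finitely generated. The hard part is to identify the special
fiber of $\X'$ with $X'$. In \cite{K1} this takes a Hodge-theoretic
proof that $X \to Y$ is semismall and a study of the singularities of
$\X'$ by means of Elkik's theorem and discrepancies.

The closest later work is that of Y. Namikawa \cite[Corollaries 25 and
30]{N}. He develops the Poisson deformation theory of terminal
symplectic varieties and uses it to compare two $\Q$-factorial
terminal crepant models. To reach an arbitrary $X'$ from there, one
takes a $\Q$-factorial terminalization of $X'$, which exists by
\cite[Corollary 1.4.3]{BCHM}, and blows its deformation down; see
\cite{SM} for the case of conical $Y$. This route does not use the
finite generation hypothesis, so we claim no novelty for its removal.
It does rest on the main theorems of the Minimal Model Program.

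In this paper we prove directly that every section of $M$ extends to
$\X$. Both the finite generation and the identification of the special
fiber follow at once. The obstruction group $H^1(X,M)$ need not
vanish, so we proceed in two steps.
\begin{itemize}
\item First deform $X$ in the direction of $M$ itself. Comparison with
the twistor deformation of $\langle X',L'\rangle$ shows that the
deformation parameter acts on $H^1$ of the deformed line bundle both
injectively and nilpotently. Hence this $H^1$ is zero.
\item Then deform the result in the direction of $L$. Sections now
extend without obstruction, and it remains to set the first parameter
to zero.
\end{itemize}
The twistor deformations are given by an explicit gluing. We use no
Poisson cohomology, period maps, $T^1$-lifting, terminalizations or
flops, and we never study the singularities of $\X'$. The general
theorems that we quote are listed in Section~\ref{prem}; none of them
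concerns symplectic varieties.

\subsection*{Attributions.}
Twistor deformations and the definition of $\X'$ as a $\Proj$ come
from \cite{K1}. Lemma~\ref{twistor} is a cocycle form of Kaledin's
theorem on Poisson schemes \cite[Theorem 1.4]{K2}. Our proof uses the
classical composition rule for time-dependent Hamiltonians; related
analytic constructions are in \cite{Hi}, \cite{G}. The curve argument
in Proposition~\ref{generic} is that of \cite[Proposition 4.6]{K1},
where it is traced to A. Fujiki. To run it on a singular variety we
resolve a locally trivial family by the functorial resolution, as in
\cite{BL}. Deforming two models along the same line bundle is an idea
present in \cite{H1} and \cite{N}. The first claim of
Lemma~\ref{codim} is \cite[Lemma 2.4]{K1}, proved here by the
dimension count familiar for flips \cite[\S 5-1]{KMM}, and
Lemma~\ref{nodiv} is a special case of semismallness \cite[Proposition
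1.2]{K1}. What we have not seen elsewhere is the two-step argument
(Propositions~\ref{first} and~\ref{second}) and the proof of
Lemma~\ref{nodiv}.

\section{Statements of the results.}\label{prem}

\subsection*{Notations.}
Varieties are irreducible and defined over $\C$. We put $S =
\Spec\C[[t]]$, with generic point $\eta$. Tensor powers of a line
bundle $N$ are written $N^k$.

\begin{defn}
A {\em symplectic resolution} is a projective birational map $\pi:X
\to Y$, where $Y$ is a normal affine variety and $X$ is a smooth
variety, of dimension $2d$, with a closed non-degenerate algebraic
$2$-form $\omega$. A {\em crepant model} of $Y$ is a normal variety
$V$ with a projective birational map $V \to Y$ such that the rational
form $\omega^d$ has no zeros or poles on the smooth locus of $V$.
\end{defn}

Since $\omega^d$ trivializes $K_Y$, this is the usual meaning of
``crepant''. We fix $\pi:X \to Y$ throughout. The following is
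\cite[Theorem 1.4]{K1} with the finite generation hypothesis omitted.

\begin{theorem}\label{main}
For every crepant model $\pi':X' \to Y$ there exist flat $S$-schemes
$\X$, $\X'$, $\Y$ and projective $S$-maps $\X \to \Y \leftarrow \X'$
such that
\begin{enumerate}
\item the special fiber of this diagram is $X \to Y \leftarrow X'$;
\item both maps $\X_\eta \to \Y_\eta \leftarrow \X'_\eta$ are
isomorphisms.
\end{enumerate}
\end{theorem}

Sections~\ref{geom} and~\ref{def} contain preliminaries. Twistor
deformations are constructed in Section~\ref{tw}, and the theorem is
proved in Section~\ref{crep}. In Section~\ref{app} we note that the
hypothesis of \cite{K1} always holds.

Besides textbook algebraic geometry, we use the following results.
\begin{itemize}
\item[(A)] If $\rho:W \to V$ is a projective birational map of
varieties and $W$ is smooth, then $R^i\rho_*K_W = 0$ for $i>0$
(Grauert--Riemenschneider). If moreover $V$ is normal and
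$R^i\rho_*\calo_W=0$ for $i>0$, then $V$ is Cohen--Macaulay and this
vanishing holds for every resolution \cite[Corollary 2.68, Theorem
5.10]{KM}.
\item[(B)] A normal variety $V$ has a projective resolution $\rho:W
\to V$, the functorial one, such that every vector field on an open
subset of $V$ lifts to its preimage in $W$ \cite[Section 4]{GKK}. An
integral flat projective $S$-scheme of relative dimension one has a
projective resolution whose reduced special fiber has normal crossings
\cite[\S 8.3, \S 9.2]{L}.
\item[(C)] Let $A$ be a Noetherian $t$-adically complete ring. For
proper $A$-schemes, $t$-adic completion changes neither morphisms, nor
coherent sheaves, nor their cohomology. A proper formal $A$-scheme
with a line bundle ample modulo $t$ is the completion of a projective
$A$-scheme, on which this line bundle is ample \cite[\S 5.1, \S
5.4]{EGA}.
\end{itemize}

\section{Geometry.}\label{geom}

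\subsection{Crepant models.}
On a symplectic variety we normalize the Poisson bracket so that the
contraction of $\omega$ with the vector field $\{a,-\}$ is $da$.

\begin{lemma}\label{model}
Let $V$ be a crepant model and $\rho:W \to V$ a projective resolution.
\begin{enumerate}
\item The form $\omega$ is regular on $W$ and defines a Poisson
bracket on $\calo_V$. The rational map $V \ratto X$ contracts no
divisor.
\item We have $H^i(V,\calo_V) = H^i(W,\calo_W) = 0$ for $i>0$, and $Y$
is Cohen--Macaulay.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\pi$ is proper, the rational maps from $V$ and $W$ to $X$ are
defined in codimension one. So $\omega$ is regular on $W$ and on the
smooth locus of $V$. On the latter it is non-degenerate, by crepancy.
Hence $V \ratto X$ is \'etale in codimension one, and we get a bracket
which extends to $\calo_V$ by normality.

It follows that $\rho_*K_W = \calo_V\cdot\omega^d$. Applying (A) to
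$\rho$ and to $W \to Y$ gives $H^i(V,\calo_V) = H^i(W,K_W) = 0$. The
case $V=X$ says that $R^i\pi_*\calo_X=0$, and the second part of (A)
gives the remaining claims.
\end{proof}

\subsection{Birational maps.}
Fix a crepant model $X'$, and let $f:X \ratto X'$ be the birational
map over $Y$.

\begin{lemma}\label{codim}
There is a closed subset $Z \subset Y$ of codimension $\geq 3$ such
that $f$ is regular on $U = X \setminus \pi^{-1}(Z)$. Moreover,
$H^0(U,\calo_U) = \calo(Y)$ and $H^1(U,\calo_U)=0$.
\end{lemma}

\begin{proof}
Let $\Gamma \subset X \times_Y X'$ be the closure of the graph of $f$,
with projections $p$, $q$. Since $X$ is smooth, the exceptional locus
of $p$ is a union of prime divisors $E$ with $\dim p(E) \leq 2d-2$. We
also have $\dim q(E) \leq 2d-2$, since $f^{-1}$ contracts no divisor.
Let $Z_E$ be the image of $E$ in $Y$. The inclusion $E \subset p(E)
\times_Y q(E)$, taken over the generic point of $Z_E$, gives
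$$
2d-1 \leq \dim p(E) + \dim q(E) - \dim Z_E.
$$
Thus $\dim Z_E \leq 2d-3$, and we put $Z = \bigcup Z_E$.

By Lemma~\ref{model} we have $H^i(U,\calo_U) = H^i(Y \setminus
Z,\calo_Y)$, and $\calo_Y$ has depth $\geq 3$ along $Z$. So for $i
\leq 1$ this group equals $H^i(Y,\calo_Y)$.
\end{proof}

\section{Deformation theory.}\label{def}

We need only standard facts. Let $T$ be a quasiprojective variety. A
{\em deformation} of a sheaf $\A$ of $\C$-algebras on $T$ is a sheaf
$\wh{\A}$ of flat, $t$-adically complete $\C[[t]]$-algebras with
$\wh{\A}/t\wh{\A} = \A$. Usually $\A = \calo_T$, and then $\wh{\A}$ is
the structure sheaf of a formal scheme $\wh{T}$. On one occasion $\A$
will itself be a deformation of $\calo_T$, in another variable. These
are the only cases considered. In both, the cohomology of line bundles
over $\A$ and $\wh{\A}$ is computed by the \v{C}ech complex of any
finite affine cover of $T$.

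\begin{lemma}\label{lift}
Let $N$ be a line bundle over $\A$.
\begin{enumerate}
\item If $H^2(T,\A)=0$, then $N$ extends to a line bundle over
$\wh{\A}$.
\item If $\wh{N}$ extends $N$ and $H^i(T,N)=0$, then
$H^i(T,\wh{N})=0$.
\item All global sections of $N$ extend to $\wh{N}$ if and only if $t$
acts injectively on $H^1(T,\wh{N})$. In particular, they extend if
$H^1(T,N)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), lift the transition functions and correct them one power of
$t$ at a time; each error is a $2$-cocycle in $\A$. For (ii), write a
cocycle as a coboundary in the same way. Part (iii) is the long exact
sequence of $0 \to \wh{N} \overset{t}{\to} \wh{N} \to N \to 0$.
\end{proof}

Now let $T$ be a crepant model or a projective resolution of one, and
let $\wh{T}$ be a deformation. By Lemmas~\ref{model} and~\ref{lift},
ample line bundles extend to $\wh{T}$, and the flat complete
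$\C[[t]]$-algebra $A = H^0(T,\calo_{\wh{T}})$ satisfies $A/tA =
\calo(Y)$. In particular, $A$ is Noetherian. By (C), $\wh{T}$ is the
completion of a projective $A$-scheme $\T$, flat over $S$, with
$H^0(\T,\calo_\T)=A$. We call $\T \to \Spec A$ the {\em
algebraization} of $\wh{T}$. Its special fiber is $T \to Y$.

\begin{lemma}\label{split}
If $\T_\eta$ is affine, then for every line bundle $\wh{N}$ on
$\wh{T}$ there is an identity
\begin{equation}\label{star}
t^m = \sum_{i=1}^r a_ib_i, \qquad
a_i \in H^0(T,\wh{N}), \quad b_i \in H^0(T,\wh{N}^{-1}).
\end{equation}
\end{lemma}

\begin{proof}
Algebraize $\wh{N}$. On the affine scheme $\T_\eta$ it is given by an
invertible module, so there we have such an identity with $m=0$. Now
clear the denominators, which are powers of $t$.
\end{proof}

\section{Twistor deformations.}\label{tw}

\subsection{The construction.}
Assume that $\A$ carries a Poisson bracket, and extend it to $\A[[t]]$
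with $t$ central. A unit $g$ of $\A[[t]]$ defines the operator
$$
\xi_g = g^{-1}\{g,-\},
$$
the Hamiltonian vector field of $\log g$. It is a derivation of both
the product and the bracket. Let $\phi_g$ be its flow, that is, the
continuous $\C[[t]]$-linear operator on $\A[[t]]$ determined
recursively by
\begin{equation}\label{flow}
\partial_t\,\phi_g(a) = \xi_g\,\phi_g(a), \qquad
\phi_g(a)|_{t=0} = a \qquad\qquad (a \in \A).
\end{equation}
Products and brackets of solutions of $\partial_tu = \xi_gu$ are
solutions, so $\phi_g$ is a Poisson automorphism. For two units $g$,
$h$ and $a \in \A$ we have
$$
\partial_t\,\phi_g\phi_h(a) = (\xi_g\phi_g\phi_h +
\phi_g\xi_h\phi_h)(a) = (\xi_g + \xi_{\phi_g(h)})\,\phi_g\phi_h(a).
$$
Therefore
$$
\phi_g\phi_h = \phi_{g*h}, \qquad\text{where}\qquad
g*h = g\cdot\phi_g(h).
$$
It follows that $*$ is associative. It makes the units of $\A[[t]]$
into a sheaf of groups $G$, the inverse of $g$ being
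$\phi_g^{-1}(1/g)$.

Let $g_{ij}$ be a $1$-cocycle with values in $G$ on a finite open
cover $\{T_i\}$ of $T$. Glue the sheaves $\A[[t]]|_{T_i}$ in two ways,
by the rules
$$
a_i = \phi_{g_{ij}}(a_j) \qquad\text{and}\qquad
m_i = g_{ij}\,\phi_{g_{ij}}(m_j).
$$
The first gives a deformation $\wh{\A}$ of $\A$, with a Poisson
bracket for which $t$ is central. The second gives a line bundle
$\wh{N}$ over $\wh{\A}$, whose transition function on $T_i \cap T_j$,
written in the $i$-th chart, is $g_{ij}$.

\begin{defn}
Such a pair $\langle\wh{\A},\wh{N}\rangle$, with an identification
$\wh{N}/t\wh{N} \cong N$, is a {\em twistor deformation} of
$\langle\A,N\rangle$. If $\A=\calo_T$, we also speak of a twistor
deformation $\langle\wh{T},\wh{N}\rangle$ of $\langle T,N\rangle$.
\end{defn}

A homomorphism of Poisson algebras respects \eqref{flow}, and so takes
cocycles to cocycles. Thus twistor deformations can be pulled back
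along Poisson maps, and sections of $\wh{N}^k$, $k \in \Z$, pull back
with them.

\begin{lemma}\label{twistor}
If $H^2(T,\A)=0$, then $\langle\A,N\rangle$ has a twistor deformation
for every line bundle $N$. If $H^1(T,\A)=0$, then any two twistor
deformations of $\langle\A,N\rangle$ are isomorphic, by an isomorphism
equal to the identity modulo $t$.
\end{lemma}

\begin{proof}
The law $*$ descends to the sheaf $G_n$ of units of $\A[t]/(t^{n+1})$,
and on $G_0 = \A^\times$ it is the usual product. For $n \geq 1$,
equation \eqref{flow} gives
$$
g*(1+t^na) \equiv (1+t^na)*g \equiv g\,(1+t^na) \mod t^{n+1}.
$$
So $G$ is the limit of a tower of central extensions $0 \to \A \to G_n
\to G_{n-1} \to 1$, exact on sections. Work on a finite affine cover
trivializing $N$. The obstruction to lifting a cocycle from $G_{n-1}$
to $G_n$ lies in $H^2(T,\A)$, which proves existence. Two lifts differ
by a $1$-cocycle in $\A$. If $H^1(T,\A)=0$, they are therefore
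conjugate by a $0$-cochain of the form $1+t^nc_i$. The product of
these cochains over all $n$ converges, which proves uniqueness.
\end{proof}

\subsection{The generic fiber.}
By Lemmas~\ref{model} and~\ref{twistor}, every line bundle on a
crepant model determines a unique twistor deformation.

\begin{prop}\label{generic}
Let $H$ be an ample line bundle on a crepant model $V$, and let $\V
\to \Spec A$ be the algebraization of the twistor deformation $\wh{V}$
of $\langle V,H\rangle$. Then $\V_\eta \to \Spec A[1/t]$ is an
isomorphism.
\end{prop}

\begin{proof}
Let $g_{ij}$ be the defining cocycle, and let $\HH$ be the resulting
ample line bundle on $\V$.

\smallskip\noindent{\em Step 1: an identity between $2$-forms.}
Take a resolution $W \to V$ as in (B), and let $W_i$ be the preimages
of the charts. The coefficients of the series $\xi_{g_{ij}}$ are
vector fields, so they lift to $W_i \cap W_j$. Hence so do the flows
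$\phi_{g_{ij}}$. Identities involving these lifts can be checked on
the dense open set where $W \to V$ is an isomorphism. In particular,
the lifts glue the sheaves $\calo_{W_i}[[t]]$ into a deformation
$\wh{W}$ with a map to $\wh{V}$.

Let $\omega_i$ be the form $\omega$ on the $i$-th chart of $\wh{W}$,
constant in $t$. Here forms are continuous and taken over $\C$, so
that $dt \neq 0$. Since $\phi_{g_{ij}}$ is Poisson, $\omega_j =
\omega_i + dt\wedge\alpha$ for some $1$-form $\alpha$. By
\eqref{flow}, the vector field $\partial_t - \xi_{g_{ij}}$ of the
$i$-th chart kills the functions $\phi_{g_{ij}}(a)$, $a \in \calo_W$.
So its contraction with $\omega_j$ is zero. This means that $\alpha
\equiv d\log g_{ij}$ modulo $dt$, that is,
\begin{equation}\label{forms}
\omega_j - \omega_i = dt \wedge d\log g_{ij}.
\end{equation}

\smallskip\noindent{\em Step 2: a family of curves.}
Let $\W \to \V$ be the algebraization of $\wh{W} \to \wh{V}$. The
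pull-back of functions is injective modulo $t$, and $\W$ is flat over
$S$. So its kernel $I \subset \calo_\V$ satisfies $I = tI$, and $I=0$
by (C). Thus the proper map $\W \to \V$ is surjective.

Suppose that $\V_\eta \to \Spec A[1/t]$ is not an isomorphism. It
induces an isomorphism on global functions, so it is not finite, and
its fiber over some closed point $y$ has positive dimension. The fiber
of $\W$ over $y$ then contains an integral projective curve $C$ on
which $\HH$ has positive degree.

Let $B$ be the image of $A$ in the residue field of $y$. It is a
Noetherian domain such that $B[1/t]$ is a field, so $\dim B \leq 1$
(Artin--Tate). Then $B/tB$ is a zero-dimensional quotient of
$\calo(Y)$, and by completeness $B$ is finite over $\C[[t]]$. Hence
the closure of $C$ in $\W$ is projective and flat over $S$. Let $\CC$
be its resolution as in (B). The degree of $\HH$ on the smooth curve
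$\CC_\eta$ is positive.

\smallskip\noindent{\em Step 3: the degree is zero.}
On the completion $\wh{\CC}$ consider the map of coherent sheaves
$$
dt\wedge{}:\ \Omega^1_{\wh{\CC}/S} = \Omega^1_{\wh{\CC}}/\calo\,dt
\longrightarrow \Omega^2_{\wh{\CC}}.
$$
At each closed point there are formal coordinates $u$, $v$ with $t =
u^av^b$, $a \geq 1$. The kernel and cokernel of our map are Koszul
cohomology modules of the pair $\partial t/\partial u$, $\partial
t/\partial v$, so they are killed by $t = (u/a)\,\partial t/\partial
u$. Hence the kernel of the induced map on $H^1$ is killed by $t^2$.
Pulling \eqref{forms} back to $\wh{\CC}$, we see that this kernel
contains
$$
c_1(\HH) = [d\log g_{ij}] \in H^1(\wh{\CC},\Omega^1_{\wh{\CC}/S}) =
H^1(\CC,\Omega^1_{\CC/S}).
$$
So $c_1(\HH)$ vanishes in $H^1(\CC_\eta,\Omega^1_{\CC_\eta/\eta})$,
and $\HH$ has degree zero on $\CC_\eta$. This contradicts Step 2.
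\end{proof}

\subsection{Exceptional divisors.}
Here is a first use of the identity \eqref{star}.

\begin{lemma}\label{nodiv}
The complement of the open set $U \subset X$ of Lemma~\ref{codim} has
codimension $\geq 2$.
\end{lemma}

\begin{proof}
Suppose that it contains a prime divisor $E$, and put $N =
\calo_X(-E)$. Let $\wh{X}$ be the twistor deformation of $X$ for an
ample line bundle, and extend $N$ to a line bundle $\wh{N}$ on it. By
Proposition~\ref{generic} and Lemma~\ref{split}, $\wh{N}$ satisfies
\eqref{star}.

By Lemmas~\ref{codim} and~\ref{lift}, the section $1$ of $N|_U =
\calo_U$ extends to a section $\sigma \in H^0(U,\wh{N})$. By the same
lemmas, the restriction $H^0(X,\calo_{\wh{X}}) \to
H^0(U,\calo_{\wh{X}})$ is bijective modulo $t$. It is therefore
bijective, both sides being flat and complete. So the functions
$b_i\sigma$ extend to $X$, and so does
$$
t^m\sigma = \sum_i a_i\,(b_i\sigma).
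$$
A global section of $\wh{N}$ which vanishes modulo $t$ on $U$ does so
on $X$, and is thus divisible by $t$. Dividing $m$ times, we find that
$\sigma$ extends to $X$. Then $1 \in H^0(X,\calo_X(-E))$, which is
absurd.
\end{proof}

\section{The main theorem.}\label{crep}

\subsection{The setup.}
Choose an ample line bundle $L'$ on $X'$. Replacing it by a power, we
may assume that $H^1(X',L')=0$ and that the algebra
$$
R' = \bigoplus_{k \geq 0} H^0(X',{L'}^k)
$$
is generated over $\calo(Y)$ in degree one. Let $U' = X' \setminus
{\pi'}^{-1}(Z)$, so that $f:U \to U'$ is proper and birational. The
complement of $U$ has codimension $\geq 2$ by Lemma~\ref{nodiv}. So
has the complement of $U'$, since $f^{-1}$ contracts no divisor.
Therefore $f^*L'$ extends to a line bundle $M$ on the smooth variety
$X$, and by normality
\begin{equation}\label{sections}
H^0(X,M^k) = H^0(U,M^k) = H^0(U',{L'}^k) = H^0(X',{L'}^k).
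\end{equation}

\subsection{The first deformation.}
We first deform in the direction of $M$, and we call the parameter $s$
instead of $t$.

\begin{prop}\label{first}
The twistor deformation $\langle\wh{X},\wh{M}\rangle$ of $\langle
X,M\rangle$ satisfies $H^1(X,\wh{M})=0$.
\end{prop}

\begin{proof}
Let $\langle\wh{X}',\wh{L}'\rangle$ be the twistor deformation of
$\langle X',L'\rangle$. Its pull-back along the Poisson map $f:U \to
X'$ is a twistor deformation of $\langle U,M|_U\rangle$. So is the
restriction of $\langle\wh{X},\wh{M}\rangle$. As $H^1(U,\calo_U)=0$,
the two are isomorphic by Lemma~\ref{twistor}. We obtain a map of
graded $\C[[s]]$-algebras
$$
F:\bigoplus_{k \in \Z} H^0(X',(\wh{L}')^k) \longrightarrow
\bigoplus_{k \in \Z} H^0(U,\wh{M}^k) =
\bigoplus_{k \in \Z} H^0(X,\wh{M}^k)
$$
which lifts $f^*$. The equality holds because a section of $\wh{M}^k$
is locally a power series in $s$, and each coefficient extends across
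$X \setminus U$ by Lemma~\ref{nodiv}.

Since $H^1(X',L')=0$, all sections of $L'$ extend to $\wh{L}'$.
Applying $F$ and \eqref{sections}, we see that all sections of $M$
extend to $\wh{M}$. So $s$ acts injectively on $H^1(X,\wh{M})$.

By Proposition~\ref{generic} and Lemma~\ref{split}, the bundle
$\wh{L}'$ satisfies an identity $s^m = \sum a_ib_i$ as in
\eqref{star}. The sections $F(b_i)$ and $F(a_i)$ then factor
multiplication by $s^m$ as
$$
\wh{M} \longrightarrow \calo_{\wh{X}}^{\oplus r} \longrightarrow
\wh{M}.
$$
But $H^1(X,\calo_{\wh{X}})=0$ by Lemma~\ref{lift}~(ii). So $s^m$ kills
$H^1(X,\wh{M})$, and this group is zero.
\end{proof}

\begin{remark}
The vanishing can fail on $X$ itself. If $X = T^*{\mathbb P}^2$ and
$X'$ is its Mukai flop, then $M$ may be the pull-back of $\calo(-3)$.
In this case $H^1(X,M)$ contains $H^1({\mathbb P}^2,T_{{\mathbb
P}^2}(-3)) = \C$.
\end{remark}

\subsection{The second deformation.}
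We can now move in any direction.

\begin{prop}\label{second}
Let $L$ be a line bundle on $X$, and let $\wh{X}_L$ be the twistor
deformation of $\langle X,L\rangle$. Then $M$ extends to a line bundle
$\wh{M}_L$ on $\wh{X}_L$ such that $H^0(X,\wh{M}_L) \to H^0(X,M)$ is
surjective.
\end{prop}

\begin{proof}
Let $\A = \calo_{\wh{X}}$, with $\wh{X}$ as in
Proposition~\ref{first}. By Lemma~\ref{lift}, $L$ extends to a line
bundle $\wh{L}$ over $\A$, and $H^2(X,\A)=0$. So
$\langle\A,\wh{L}\rangle$ has a twistor deformation $\B$, with a new
parameter $t$, and $\wh{M}$ extends to a line bundle $P$ over $\B$.
Since $H^1(X,\wh{M})=0$, Lemma~\ref{lift}~(iii) shows that both maps
$$
H^0(X,P) \longrightarrow H^0(X,\wh{M}) \longrightarrow H^0(X,M)
$$
are surjective.

Now set $s=0$. The map $\A \to \A/s\A = \calo_X$ is Poisson, so
$\B/s\B$ is the structure sheaf of the twistor deformation of $\langle
X,L\rangle$. Put $\wh{M}_L = P/sP$. The surjection $H^0(X,P) \to
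H^0(X,M)$ factors through $H^0(X,\wh{M}_L)$.
\end{proof}

\subsection{The special and the generic fibers.}
It remains to take the $\Proj$.

\begin{proof}[Proof of Theorem~\ref{main}]
Take $L$ ample. Let $\X \to \Y = \Spec A$ and $\M$ be the
algebraizations of $\wh{X}_L$ and $\wh{M}_L$. Then $\X$ and $\Y$ are
flat over $S$, the special fiber is $X \to Y$, and $\X_\eta \cong
\Y_\eta$ by Proposition~\ref{generic}. Put
$$
R = \bigoplus_{k \geq 0} H^0(\X,\M^k), \qquad\qquad \X' = \Proj R.
$$
The algebra $R$ has no $t$-torsion, so $\X'$ is flat over $S$. By
\eqref{sections}, restriction to $X$ embeds $R/tR$ into $R'$. This
embedding is onto in degree $0$, and by Proposition~\ref{second} in
degree $1$. Hence $R/tR = R'$, and the special fiber of $\X' \to \Y$
is $X' \to Y$.

Each $R_k$ is a finite $A$-module, and $t$ lies in the Jacobson
radical of $A$. By Nakayama's lemma $R$ is generated by $R_1$, so
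$\X'$ is projective over $\Y$. Finally, $R[1/t]$ is the section
algebra of a line bundle on $\X_\eta = \Spec A[1/t]$, that is, the
symmetric algebra of an invertible $A[1/t]$-module. Therefore
$\X'_\eta \cong \Y_\eta$.
\end{proof}

\section{An application -- finite generation.}\label{app}

For $W=V=X$, formula \eqref{forms} says that the Gauss--Manin
derivative of the relative symplectic form is the Chern class of the
line bundle. So our twistor deformation is that of \cite[Definition
4.1]{K1}, up to the sign of $t$. The following statement thus shows
that \cite[Condition 5.1]{K1} is always satisfied.

\begin{prop}
Let $L$ and $L'$ be any ample line bundles on $X$ and $X'$. Let $\X
\to \Spec A$ be the algebraized twistor deformation of $\langle
X,L\rangle$, and let $\M$ be the extension of $f^*L'$ to $\X$. Then $R
= \bigoplus_{k \geq 0} H^0(\X,\M^k)$ is a finitely generated
$A$-algebra.
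\end{prop}

\begin{proof}
Since $H^1(X,\calo_X)=0$, extensions of line bundles to $\X$ are
unique. So the proof of Theorem~\ref{main} shows that $R^{(e)} =
\bigoplus_k R_{ke}$ is finitely generated for some $e \geq 1$. For
$0<j<e$ there is a non-zero element of $R_{e-j}$, by
Lemma~\ref{split}. As $\X$ is integral, multiplication by this element
embeds $\bigoplus_k R_{ke+j}$ into the Noetherian ring $R^{(e)}$.
Hence $R$ is a finite $R^{(e)}$-module.
\end{proof}

\begin{thebibliography}{BCHM}

\bibitem[BL]{BL} B. Bakker and C. Lehn, {\em The global moduli theory
of symplectic varieties}, J. Reine Angew. Math. {\bf 790} (2022);
arXiv:1812.09748.

\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon and J. McKernan,
{\em Existence of minimal models for varieties of log general type},
J. Amer. Math. Soc. {\bf 23} (2010), 405--468.

\bibitem[EGA]{EGA} A. Grothendieck, {\em \'El\'ements de g\'eom\'etrie
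alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES {\bf 11}
(1961).

\bibitem[GKK]{GKK} D. Greb, S. Kebekus and S. Kov\'acs, {\em Extension
theorems for differential forms and Bogomolov--Sommese vanishing on
log canonical varieties}, Compos. Math. {\bf 146} (2010), 193--219.

\bibitem[G]{G} M. Gualtieri, {\em Generalized K\"ahler metrics from
Hamiltonian deformations}, arXiv:1807.09704.

\bibitem[Hi]{Hi} N. Hitchin, {\em Deformations of holomorphic Poisson
manifolds}, arXiv:1105.4775.

\bibitem[H1]{H1} D. Huybrechts, {\em Birational symplectic manifolds
and their deformations}, J. Differential Geom. {\bf 45} (1997),
488--513.

\bibitem[H2]{H2} D. Huybrechts, {\em The K\"ahler cone of a compact
hyperk\"ahler manifold}, Math. Ann. {\bf 326} (2003), 499--513.

\bibitem[K1]{K1} D. Kaledin, {\em Symplectic resolutions: deformations
and birational maps}, arXiv:math/0012008.

\bibitem[K2]{K2} D. Kaledin, {\em On the coordinate ring of a
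projective Poisson scheme}, Math. Res. Lett. {\bf 13} (2006);
arXiv:math/0312134.

\bibitem[KMM]{KMM} Y. Kawamata, K. Matsuda and K. Matsuki, {\em
Introduction to the minimal model problem}, Adv. Stud. Pure Math. {\bf
10} (1987), 283--360.

\bibitem[KM]{KM} J. Koll\'ar and S. Mori, {\em Birational geometry of
algebraic varieties}, Cambridge University Press, 1998.

\bibitem[L]{L} Q. Liu, {\em Algebraic geometry and arithmetic curves},
Oxford University Press, 2002.

\bibitem[N]{N} Y. Namikawa, {\em Flops and Poisson deformations of
symplectic varieties}, Publ. RIMS {\bf 44} (2008), 259--314;
corrections and addendum, arXiv:2601.01131.

\bibitem[SM]{SM} A. San Miguel Malaney, {\em Partial resolutions of
affine symplectic singularities}, arXiv:2311.13593.

\end{thebibliography}

\end{document}
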